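\documentclass[aps,amsmath,amssymb]{revtex4}

\def\av#1{\langle#1\rangle}
\def\l{\lambda}
\def\g{\gamma}
\def\E{{\cal E}}
\def\M{{\cal M}}
\def\C{{\cal C}}
\def\T{\mathbb{T}}
\def\Ex{\mathbb{E}}

\begin{document}
\title{How Fast Does Diffusion Find the Hubs of a Random Spatial Net?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random walks on random scale-free nets embedded in $d$ dimensions, a family that includes a growing preferential-attachment net. We prove that, up to powers of $\ln N$, the mean time to reach a hub of degree $k$ in a net of size $N$ is $Nk^{-\theta}$, where the exponent $\theta<1$ is explicit and has four phases. We also find the tail of the return time. Hubs are always recurrent, and the transit time averaged over all nodes is of order $N$, again up to logarithms. Upon growth, the transit time between existing nodes scales with exponent $\nu=1-\theta/(\l-1)$. For every degree exponent $\l>2$, $\nu$ can be tuned from $1$ to arbitrarily near $(\l-2)/(\l-1)$, a limit that no scale-free net can pass.
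\end{abstract}

\maketitle

\section{Introduction}

Many large networks have a degree distribution with a power-law tail,
\begin{equation}
P(k)\sim k^{-\l},\qquad \l>2,
\end{equation}
and so contain hubs whose degree grows as a power of the size $N$. Bollt and ben-Avraham~\cite{BbA} asked what this does to diffusion. In a recursive net with $\l=1+\ln3/\ln2$ they found three properties together. The mean transit time is linear in $N$. The transit time between nodes already present increases sublinearly as the net grows, with exponent $\nu=\ln2/\ln3$. Finally, the hubs are recurrent. They left open whether random scale-free nets behave in this way, and whether other architectures do better.

Here we answer both questions for a standard family of random nets whose nodes have positions in space. We determine the first passage time (FPT) to a hub, the transit time between old nodes, and the tail of the return time, in every dimension and for every $\l>2$. The closest earlier result is due to Kiwi, Schepers and Sylvester~\cite{KSS}, who found commute times in hyperbolic random graphs. Their model corresponds to a one-dimensional line in our parameter space, lying inside one of four phases. In two of the other phases, the scaling relations proposed for uncorrelated nets~\cite{HLK} fail. Our family also contains growing nets that keep all three properties of~\cite{BbA}, with $\nu$ as close as desired to the smallest possible value.

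Section~\ref{measures} defines the quantities of interest and expresses them variationally. Section~\ref{other} reviews what is known for other nets. The results are stated in Section~\ref{results}, and derived there from a few estimates on the energy of functions on the net. We discuss them in Section~\ref{discussion}. The estimates are proved in the appendices.

\section{Measures of diffusion}
\label{measures}

Consider a simple random walk on a connected graph with $L$ links and degrees $k_i$. Its stationary distribution is $\pi_i=k_i/2L$. We use the following measures, all but the second taken from~\cite{BbA}.
\begin{itemize}
\item Mean transit time: $T_{ij}$ is the mean FPT from $i$ to $j$, and $\av{T}$ is its average over all pairs of distinct nodes.
\item Global FPT: $T_j=\sum_i\pi_iT_{ij}$ is the mean time to find $j$ from a stationary start.
\item Scaling efficiency: $T'(n)$ is the average of $T_{ij}$ over pairs of distinct nodes among the $n$ oldest. The exponents $\eta$ and $\nu$ are defined by $\av{T}\approx N^\eta$ and $T'(n)\approx n^\eta(N/n)^\nu$.
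\item Recurrence: $S(t)$ is the probability that a walker leaving a node $o$ has not returned by time $t$. The node is recurrent if $S(t)\to0$ when first $N\to\infty$ and then $t\to\infty$.
\end{itemize}

Throughout, $\ell=\ln N$ and $N$ is large. We write $X\lesssim Y$ for $X\le\ell^CY$, and $X\approx Y$ when this holds in both directions. The letters $C$ and $\delta$ denote large and small positive constants that depend only on the model and may change from line to line. ``With high probability'' (whp) means with probability tending to one as $N\to\infty$, and $\Ex$ is the average over random nets.

\subsection*{Variational techniques and the Complete Graph}

For a function $f$ on the nodes, define its energy and mass by
\[
\E(f)=\sum_{\text{links }ij}\bigl(f(i)-f(j)\bigr)^2,\qquad \M(f)=\sum_ik_if(i)^2,
\]
and let $\pi(f)=\sum_i\pi_if(i)$. The following identities are classical~\cite{AF}, with $R_{ij}$ the effective resistance:
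\begin{gather}
T_{ij}+T_{ji}=2LR_{ij},\qquad R_{ij}=\max_f\frac{(f(i)-f(j))^2}{\E(f)},\label{commute}\\
T_j=2L\max_f\frac{(f(j)-\pi(f))^2}{\E(f)}.\label{global}
\end{gather}
In the complete graph, for example, $R_{ij}=2/N$ and $L=N(N-1)/2$, so $T_{ij}=N-1$. In any graph, taking $f$ to be the indicator of $i$ gives $R_{ij}\ge1/k_i$.

Return times are governed by
\begin{equation}
\C_t=\min\{\E(f)+\M(f)/t:\ f(o)=1\}.
\end{equation}
Put $\xi=t/(t+1)$. At each node $i\neq o$, the minimizer equals $\xi$ times its average over the neighbors of $i$. This is the backward equation for the generating function of the FPT from $i$ to $o$. Summation by parts gives $\C_t=k_o(1+1/t)(1-\hat F(\xi))$, where $\hat F$ is the generating function of the return time. Equivalently,
\[
\C_t=\frac{k_o}{t}\sum_{j\ge0}\xi^jS(j).
\]
For integer $t\ge1$ we have $\xi^t\ge1/e$, so $\sum_{j\le t}S(j)\le et\,\C_t/k_o$. Now use that $S$ is nonincreasing, and split the series for $\C_{t'}$ at $j=t$. For $t'\ge t$ this yields
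\begin{equation}
\label{tauber}
\frac{1}{2k_o}\Bigl(\C_{t'}-\frac{et}{t'}\,\C_t\Bigr)\le S(t)\le\frac{e\,\C_t}{k_o}.
\end{equation}

\section{Diffusion in other media}
\label{other}

\subsection*{Recursive nets}

The calculations of~\cite{BbA} have been extended to many deterministic nets, among them the $(u,v)$-flowers~\cite{RHb}. At $\l=1+\ln3/\ln2$, the time to reach a main hub scales with exponent $\ln2/\ln3\simeq0.63$ in the net of~\cite{BbA}, and $2-\ln5/\ln3\simeq0.54$ in the Apollonian net~\cite{Zhang}. Agliari and Burioni~\cite{AB} found a hierarchical net whose main hub has exponent about $0.37$, and studied the recurrence of that hub. All these results rely on an exact recursive structure.

There is a general limit on such exponents, noted for a single target by Tejedor, B\'enichou and Voituriez~\cite{TBV}. Write
\[
\g=1/(\l-1).
\]
In a scale-free net, any $n$ nodes have average degree $\bar k\lesssim(N/n)^\g$. From $R_{ij}\ge1/k_i$ and convexity, $T'(n)\ge L/\bar k$. Hence a net with $\eta=1$ has
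\begin{equation}
\label{limit}
\nu\ge1-\g=\frac{\l-2}{\l-1}.
\end{equation}

\subsection*{Uncorrelated random nets}

Hwang, Lee and Kahng~\cite{HLK} developed a scaling theory for nets without degree correlations, in terms of the spectral dimension $d_s$. It predicts an early decay $S(t)\sim t^{-(1-d_h/2)}$ at a hub, where $d_h=(1-\g)d_s$. For $d_s>2$ and $d_h<2$ it predicts $T_j\sim Nk_j^{-\theta}$ with $\theta=(1-2/d_s)/\g$, and for $d_s<2$ no dependence on $k_j$. They report simulations suggesting that correlations have little effect on these laws.

\subsection*{Spatial random nets}

For hyperbolic random graphs with $2<\l<3$, Kiwi, Schepers and Sylvester~\cite{KSS} proved that the average hitting time is of order $N$. They also showed that the commute time between two added nodes is $N(k_i^{-\theta}+k_j^{-\theta})$ up to logarithms, with $\theta=(\l-1)(3-\l)$. Their proof uses flows adapted to a tiling of the hyperbolic plane. Work on more general spatial models has addressed the recurrence or transience of the infinite cluster~\cite{infinite} and mixing times~\cite{CS}.

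\subsection*{Summary and outlook}

To our knowledge, the dependence of the FPT on the degree has not been derived for spatial nets beyond the hyperbolic case. Higher dimensions, long links and growth by preferential attachment all change the answer, as we now show.

\section{Diffusion in spatial scale-free nets}
\label{results}

The nodes are the points $x_i$ of a Poisson process of unit density on a $d$-dimensional cubic torus $\T$ of volume $N$. They carry independent weights, with ${\rm Prob}(w_i>w)=w^{-1/\g}$ for $w\ge1$. Given the nodes, links are present independently with probability
\begin{equation}
\label{model}
p_{ij}=\min\Bigl\{1,\frac{\beta\,\kappa(w_i,w_j)}{|x_i-x_j|^d}\Bigr\}^{\alpha},\qquad
\kappa(w,w')=\max(w,w')\min(w,w')^\sigma .
\end{equation}
Here $\beta>0$, $1<\alpha\le\infty$ and $0<\sigma\le\max(1,\l-2)$. The value $\alpha=\infty$ means a sharp threshold. These are kernel-based spatial random graphs~\cite{JKM}. Expected degrees are comparable to weights, so the degree exponent is $\l$.

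The choice $\sigma=1$ gives geometric inhomogeneous random graphs~\cite{BKL}. With $d=1$ and $\alpha=\infty$ it corresponds to the hyperbolic case.

The choice $\sigma=\l-2$ gives a \emph{growing} net, the age-based spatial preferential attachment model~\cite{GGLM}. To see this, shrink the torus to unit volume and regard $s_i=Nw_i^{-1/\g}$ as birth times. Nodes then arrive at unit rate, and a newcomer $j$ links to an older node $i$ with probability $\min\{1,\beta s_i^{-\g}s_j^{\g-1}|x_i-x_j|^{-d}\}^\alpha$, which does not involve $N$. For every $\sigma$ we take ``oldest'' to mean heaviest.

The walk takes place on the largest component. To ensure that this is a giant component, we assume one of the following:
\begin{itemize}
\item[(a)] $\sigma>\l-2$, with $\beta$ arbitrary;
\item[(b)] $\alpha<\max\{2,1/(1-\g)\}$, and $\beta$ exceeds the percolation threshold of the model on $\mathbb{R}^d$;
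\item[(c)] $d\ge2$, and $\beta^{1/d}$ exceeds the critical connection distance of continuum percolation.
\end{itemize}

Define the exponents
\begin{equation}
\label{exponents}
q=\min\Bigl\{\alpha,\frac1{\g\sigma}\Bigr\},\qquad
\zeta=\max\Bigl\{0,\ 1-\frac2d,\ 2-\alpha,\ 1-q(1-\g)\Bigr\},\qquad
\theta=\frac{q\,\zeta}{q-1+\zeta}.
\end{equation}
They satisfy $q>1$, $0\le\zeta<1$ and $0\le\theta<1$. Call a node a \emph{hub} if its weight is at least $w_0$, a power of $\ell$ fixed in Appendix~\ref{graphs}. To examine a typical hub, we add to the net a \emph{probe} $o$ at the origin, with weight $w_0\le w\le\ell N^\g$. Its degree is $k_o\approx w$.

\medskip
\noindent\textbf{Main result.} \emph{There is a constant $B$ such that, for any choice of $w$, $n$ and integer $t$ as functions of $N$, whp}
\begin{align}
T_o&\approx N\,k_o^{-\theta},\label{R1}\\
T'(n)&\approx N\,(n/N)^{\g\theta}, &&2\le n\le N/\ell^B,\label{R2}\\
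\av{T}&\approx\max_{i,j}T_{ij}\approx N,\label{R3}\\
S(t)&\approx t^{-(1-1/q)}+k_o^{-(1-\theta)}, &&1\le t\le Nw^{-\theta}/\ell^B.\label{R4}
\end{align}
\emph{Moreover, even without (a)--(c), for each $1<b<q$ there is a constant $C_b$ such that for every fixed $t\ge1$}
\begin{equation}
\label{R5}
\limsup_{N\to\infty}\Ex S(t)\le C_b\,t^{-(1-1/b)} .
\end{equation}

\medskip
Equations (\ref{R2}) and (\ref{R3}) refer to the net without a probe. They say that $\eta=1$ and
\begin{equation}
\label{nu}
\nu=1-\frac{\theta}{\l-1}.
\end{equation}

The formula for $\theta$ has a simple interpretation. A hub of weight $w$ has about $w^qV^{1-q}$ links leaving the surrounding region of volume $V$. The region itself has conductance $V^\zeta$ to the rest of the net. The two are equal at $V=w^m$, where
\begin{equation}
\label{m}
m=\frac{q}{q-1+\zeta},\qquad 1<m\le\frac1\g,\qquad \theta=m\zeta,
\end{equation}
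and their common value $w^\theta$ is the conductance of the hub. The bound $m\le1/\g$ is equivalent to $\zeta\ge1-q(1-\g)$.

The following estimates make this picture precise.

\emph{Trial functions} (Appendix~\ref{trial}). Let $1\le w\le\ell N^\g$ and $1\le V\le w^{1/\g}$. Except with probability $O(\ell^{-\delta})$, uniformly in $w$ and $V$, there is a function $0\le f\le1$ that equals $1$ at the probe, vanishes beyond distance $2V^{1/d}$, and satisfies
\begin{equation}
\label{E1}
\E(f)\lesssim w^qV^{1-q}+V^\zeta,\qquad \sum_{i:\,f(i)>0}k_i\lesssim V+w.
\end{equation}

\emph{Averaging inequalities} (Appendix~\ref{averaging}). Divide $\T$ dyadically into cubic \emph{boxes}, down to \emph{cells} whose volume is a power of $\ell$. Each cell contains a distinguished node of the giant component, its \emph{relay}. Let $f_Q$ be the mean of $f$ over the relays in a box $Q$. Whp, for all $f$, all boxes $Q$ of volume $V$, and all hubs $h\in Q$ with $w_h\le V$,
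\begin{gather}
(f(h)-f_Q)^2\lesssim w_h^{-q}V^{q-1}\E(f),\qquad (f_Q-f_\T)^2\lesssim V^{-\zeta}\E(f),\label{E2}\\
\sum_{i\in\text{giant}}k_i(f(i)-f_\T)^2\lesssim N^{1-\zeta}\E(f).\label{E3}
\end{gather}
Also whp, all weights are at most $\ell N^\g$, the giant has $\approx N$ nodes and $L\approx N$ links, and each of its nodes is within $\lesssim1$ steps of a hub.

\subsection{FPT for old nodes}

Let $h$ be a hub. Since $w_h^m\lesssim N$, it lies in a box of volume $V\ge w_h$ with $V\approx w_h^m$. Combining the two inequalities (\ref{E2}) for this box gives
\begin{equation}
\label{hub}
(f(h)-f_\T)^2\lesssim w_h^{-\theta}\E(f).
\end{equation}
By (\ref{E3}) and the Cauchy--Schwarz inequality, $(\pi(f)-f_\T)^2\lesssim N^{-\zeta}\E(f)$. Also $N^{-\zeta}\lesssim w^{-\theta}$, because $\g\theta\le\zeta$. Equation (\ref{global}) now gives $T_o\lesssim Nw^{-\theta}$.

For the converse, use (\ref{E1}) with $V=\min(w^m,N/\ell^B)\approx w^m$. Then $\E(f)\lesssim w^\theta$, and $\pi(f)\le1/2$ if $B$ is large. Hence $T_o\gtrsim Nw^{-\theta}$, which proves (\ref{R1}).

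Next consider the $n$ oldest nodes. By (\ref{commute}), $T'(n)$ is $L$ times the average of $R_{ij}$ over their pairs. The birth times $s_1<s_2<\cdots$ form a Poisson process of unit rate, so whp $s_n\le n\ln\ell$. For large $B$, all $n$ nodes are therefore hubs, of weight $\gtrsim(N/n)^\g$. Equation (\ref{hub}) gives $R_{ij}\lesssim(n/N)^{\g\theta}$ for every pair.

For the lower bound, call a node $i$ \emph{exceptional} if no function as in (\ref{E1}) is centered at $i$, for $V=\min(w_i^m,N/\ell)$. By the Mecke formula~\cite{LP}, a Poisson node of given weight sees the same environment as a probe. The expected number of exceptional nodes with $\ell^{-1/\g}\le s_i\le n\ln\ell$ is thus $o(n)$. Whp, fewer than $n/4$ of the $n$ oldest nodes are exceptional.

Whp also $s_{\lfloor n/2\rfloor+1}\ge n/\ell$, so at least $n/4$ of them are both unexceptional and of weight $\lesssim(N/n)^\g$. For such a node $i$, its trial function shows that $R_{ij}\gtrsim(n/N)^{\g\theta}$ whenever $|x_i-x_j|>2(N/\ell)^{1/d}$. Positions are independent of ages, so the expected fraction of pairs that are closer than this is $O(1/\ell)$. Whp the lower bound on $R_{ij}$ therefore holds for at least $1/8$ of all pairs. This proves (\ref{R2}).

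\subsection{FPT for all nodes}

By (\ref{hub}), the resistance between any two hubs is $\lesssim1$. Resistance is a metric, bounded by the graph distance, and every node of the giant is within $\lesssim1$ steps of a hub. Hence all $R_{ij}\lesssim1$, and all $T_{ij}\lesssim N$.

Conversely, $R_{ij}\ge1/k_i$ and convexity give $\av{T}\ge L/\av{k}$, which is half the number of nodes in the giant. This proves (\ref{R3}). The advantage of the old nodes thus costs the new ones at most logarithmic factors.

\subsection{Recurrence}

We first show that
\begin{equation}
\label{Ct}
\C_t\approx w\,\Psi(t),\qquad \Psi(t)=t^{-(1-1/q)}+w^{\theta-1},\qquad 1\le t\le Nw^{-\theta}.
\end{equation}
The two terms of $\Psi$ are equal at $t_*=w^{q(m-1)}$.

For $t\le t_*$, use (\ref{E1}) with $V=wt^{1/q}\le w^m$. Both $\E(f)$ and $\M(f)/t$ are then $\lesssim wt^{1/q-1}$. For $t>t_*$, use $\C_t\le\C_{t_*}$. This gives the upper bound.

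For the lower bound, let $f(o)=1$, and let $Q\ni o$ be a box of volume $V\ge w$. Either $|1-f_Q|\ge1/2$ or $|f_Q|\ge1/2$. Relays have degree at least one, so $f_Q^2\lesssim\M(f)/V$. Together with (\ref{E2}), this gives
\[
\C_t\gtrsim\min\{w^qV^{1-q},\,V/t\}.
\]
For $t\le t_*$, choose $V\approx wt^{1/q}$. For $t>t_*$, the same argument with $Q=\T$ and (\ref{hub}) gives $\C_t\gtrsim\min\{w^\theta,N/t\}=w^\theta$. This proves (\ref{Ct}).

The upper bound in (\ref{R4}) now follows from (\ref{tauber}). For the lower bound, take $t'=t\ell^B$ in (\ref{tauber}), and note that $\Psi(t')\ge\ell^{-B(1-1/q)}\Psi(t)$. With $C$ independent of $B$,
\[
\frac1w\Bigl(\C_{t'}-\frac{et}{t'}\,\C_t\Bigr)\ge\Bigl(\ell^{-C-B(1-1/q)}-e\,\ell^{C-B}\Bigr)\Psi(t).
\]
The first term dominates once $B>q(2C+1)$, which proves (\ref{R4}).

Because of its logarithmic factors, (\ref{R4}) says nothing about fixed $t$. For this case, let $f$ be the indicator of the ball of radius $(t^{1/b}w)^{1/d}$ around $o$. Then $\Ex\M(f)\le Ct^{1/b}w$, and three kinds of links contribute to $\E(f)$.
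\begin{itemize}
\item Links from $o$ to a lighter node, of weight $w'$ and at distance $D^{1/d}$. These have probability at most $C(ww'^\sigma/D)^b$, and $\Ex w'^{\sigma b}<\infty$. Integration over $D>t^{1/b}w$ bounds their expected number by $C_bwt^{1/b-1}$.
\item Links from $o$ to heavier nodes. Their expected number is at most $Cw^\sigma\,\Ex[w';w'>w]=O(w^{\sigma+1-1/\g})=o(w)$.
\item Links between Poisson nodes that cross the boundary of the ball. The mean link probability is integrable over $\mathbb{R}^d$, and all but a vanishing fraction of the ball is far from its boundary. Their expected number is therefore $o(w)$.
\end{itemize}
Whp $k_o\ge\delta w$, so (\ref{tauber}) yields (\ref{R5}). \emph{The hubs are recurrent for all values of the parameters.}

The probe is only a convenience. For fixed $i$, the birth time $s_i$ lies in $[\epsilon,1/\epsilon]$ with probability tending to one as $\epsilon\to0$. The Mecke formula therefore transfers (\ref{R1}), (\ref{R4}) and recurrence to the $i$-th oldest node.

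\section{Discussion}
\label{discussion}

The FPT to a hub depends on how a walker most easily leaves its neighborhood. The four terms of $\zeta$ give four phases:
\begin{center}
\begin{tabular}{lcc}
\hline
Main route of escape & $\zeta$ & $\theta$\\
\hline
through larger hubs & $1-q(1-\g)$ & $\zeta/\g$\\
along long links & $2-\alpha$ & $q(2-\alpha)/(q+1-\alpha)$\\
by short steps & $1-2/d$ & $q(d-2)/(qd-2)$\\
none is efficient & $0$ & $0$\\
\hline
\end{tabular}
\end{center}
For $d=1$, $\alpha=\infty$, $\sigma=1$ and $\l<3$, the first row gives $\theta=(\l-1)(3-\l)$, the exponent of~\cite{KSS}. In that case their estimates are sharper than ours in the logarithmic factors.

Equation (\ref{R4}) identifies the hub spectral dimension as $d_h=2/q$, whatever the dimension of space. If we insert this in the relations of~\cite{HLK} and eliminate $d_s$, we obtain $\theta=\max\{0,1-q(1-\g)\}/\g$. That is correct in the first and last rows. Whenever the second or third route strictly dominates, the true $\theta$ is larger, since (\ref{exponents}) increases strictly with $\zeta$. No value of $d_s$ then satisfies both relations. For example, $d=3$, $\l=4$, $\sigma=1$ and $\alpha=\infty$ give $\theta=3/7$ in place of $0$.

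The growing net settles how much a better architecture can gain. Fix any $\l>2$, and take $d=2$, $\sigma=\l-2$ and $\beta$ as in (c). Then $\theta$ is continuous in $\alpha$. It vanishes for $\alpha\ge\max\{2,1/(1-\g)\}$, and equals $1-(\alpha-1)^2$ for $\alpha$ near $1$. By (\ref{nu}), \emph{every value}
\[
\frac{\l-2}{\l-1}<\nu\le1
\]
\emph{is realized by a random growing net with $\eta=1$ and recurrent hubs.} By (\ref{limit}), the lower endpoint cannot be passed. At the degree exponent studied in~\cite{BbA}, the choice $\alpha=6/5$ already gives $\theta=24/25$ and $\nu\simeq0.39$. This compares with $0.63$ for the recursive net and with the limit $0.37$.

Some questions remain. We have not determined the logarithmic factors. When neither (a) nor (b) holds, we expect the same exponents for all $\beta$ above the percolation threshold, but our proof needs the stronger condition (c). Random nets without an underlying space are not covered.

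\appendix
\section{Spatial scale-free nets}
\label{graphs}

\emph{Degrees.} The integral of (\ref{model}) over the position of one node is at most $C\kappa$. Since $\sigma<1/\g$,
\[
\Ex\,\kappa(w,w')\le w\,\Ex w'^\sigma+w^\sigma\,\Ex[w';w'>w]\le Cw .
\]
A node of weight $w$ is also linked to all nodes within distance $(\beta w)^{1/d}$. Its degree is thus Poisson, with mean between $\delta\min(w,N)$ and $Cw$. It follows that whp $\delta w\le k_o\le Cw$, that $k_i\lesssim w_i$ for all $i$, and that there are $\lesssim N$ links. The expected number of weights above $\ell N^\g$ is $\ell^{-1/\g}$, so whp there are none.

\emph{Cells.} Fix a large constant $A$, and choose the cell volume $u\in[\ell^A,2^d\ell^A)$ so that $N/u$ is a power of $2^d$. The \emph{block} of a cell is the cube of $3^d$ cells centered on it. Put $w_0=\max\{1,d^{d/2}/\beta\}\,u$. Then a hub is linked to every other node of its cell.

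By Poisson tail bounds, whp every cell holds at most $2u$ nodes. Likewise, whp every box of volume $V$ holds
\begin{equation}
\label{heavy}
\text{a node of weight at least }(V/\ell^2)^\g,\quad\text{and at most $\ell^2$ nodes of weight at least }V^\g.
\end{equation}

\emph{Relays.} We choose the relay of each cell using only the Poisson nodes of that cell and the links among them. Conditioned on all nodes and on all links inside cells, the links between different cells are then still independent, with probabilities (\ref{model}). We claim that whp \emph{the relays of any two cells $c,c'$ sharing a face are joined by a path inside the block of $c$}. Such a path has length at most $Cu$.

In case (a), let the relay be the heaviest node of the cell. By (\ref{heavy}), two relays have $\kappa\ge(u/\ell^2)^{\g(1+\sigma)}$. Since $\g(1+\sigma)>1$, this is much larger than $u$ for large $A$. Neighboring relays are therefore linked directly.

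In case (b), we use the lower-tail estimate of Jorritsma, Komj\'athy and Mitsche~\cite{JKM}. It implies that under (b) the graph induced on a cube of volume $u$ has a component of at least $\delta u$ nodes, except with probability $\exp(-u^\delta)$. For large $A$, whp every cell has such a component, and we take the relay in it.

If $\alpha<2$, the components in $c$ and $c'$ fail to be linked with probability at most $\exp(-\delta u^{2-\alpha})$. If $\alpha(1-\g)<1$, take the heaviest node of a third cell in the block of $c$. By (\ref{heavy}), it fails to be linked to both components with probability at most $2\exp(-\delta\ell^{-2\g\alpha}u^{1-\alpha(1-\g)})$. For large $A$, a union bound over the cells proves the claim.

In case (c), the net contains the geometric graph joining all nodes within distance $\beta^{1/d}$. Let $\vartheta>0$ be the density of the infinite cluster of that graph. Penrose and Pisztora~\cite{PP} proved the following for $0<\epsilon<\vartheta/2$. Except with probability $\exp(-\delta u^{1-1/d})$, a cube of volume $u$ contains exactly one cluster of more than $\epsilon u$ nodes, and that cluster has at least $\vartheta u/2$ nodes.

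Apply this to all cells and blocks, with $\epsilon=3^{-d}\vartheta/4$, and take each relay in the large cluster of its cell. The large clusters of $c$ and $c'$ both exceed $\epsilon3^du$ nodes, so they belong to the same cluster of the block. This proves the claim.

All relays and hubs thus lie in one component, which has at least $N/u\gtrsim N$ nodes. Appendix~\ref{averaging} shows that every other component has $\lesssim1$ nodes.

\section{Trial Functions}
\label{trial}

We prove (\ref{E1}). Put $r=V^{1/d}$, and write $|z|$ for the distance of $z$ from the probe. A function that falls linearly between radii $r$ and $2r$ can have too much energy, because heavy nodes in this shell have many links. We therefore make $f$ constant near every heavy node. The distance used for this purpose is that of first-passage percolation in the Boolean model~\cite{GT}.

Except with probability $O(\ell^{-\delta})$, the Poisson nodes have two properties:
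\begin{itemize}
\item[(i)] every node $z$ has $w_z\le\ell\max(V,|z|^d)^\g$;
\item[(ii)] for each integer $0\le j\le C\ell$, every ball of radius $2^j$ holds at most $\ell^2$ nodes of weight at least $2^{j\g d}$.
\end{itemize}
Indeed, the expected number of nodes violating (i) is $O(\ell^{1-1/\g})$. For (ii), each ball lies in one of $O(N)$ fixed balls of radius $2^{j+1}$, in which the count is Poisson with bounded mean.

\emph{Construction.} Let $a_z=w_z^{1/(\g d)}$ and $A'=4+1/\g$. Around each Poisson node with $|z|\le3r$, place a closed ball of radius $a_z\ell^{-A'}$, called an \emph{inclusion}. Let $I_0$ be the ball $|x|\le r$, and define
\[
g(x)=\min\bigl\{{\rm dist}(I_0,I_1)+\dots+{\rm dist}(I_{n-1},I_n)+{\rm dist}(I_n,x)\bigr\}.
\]
The minimum is over all finite sequences of inclusions $I_1,\dots,I_n$, with $n\ge0$. The function $g$ is 1-Lipschitz, vanishes on $I_0$, and is constant on each inclusion.

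We claim that $g(x)\ge r/2$ when $|x|\ge2r$. Take a minimizing sequence without repetitions. Let $\Delta$ be twice the sum of its radii, and put $\Lambda=g(x)+\Delta$. There is a curve of length at most $\Lambda$ from $I_0$ to $x$ that meets all these inclusions. In particular $\Lambda\ge r$.

Consider the inclusions of the sequence with $2^j\le a_z<2^{j+1}$. Their centers lie within $2^{j-1}$ of the curve, so they are covered by $2^{1-j}\Lambda+1$ balls of radius $2^j$. By (ii), their contribution to $\Delta$ is at most
\[
(2^{1-j}\Lambda+1)\,\ell^2\,2^{j+2}\ell^{-A'}=\ell^{2-A'}(8\Lambda+2^{j+2}).
\]
By (i), only $O(\ell)$ values of $j$ occur, all with $2^j\le3\ell^{1/\g}r$. Hence $\Delta\le C\ell^{3+1/\g-A'}\Lambda\le\Lambda/2$, and the claim follows.

Set $f=\max\{0,1-2g/r\}$. It equals $1$ on $I_0$ and vanishes for $|x|\ge2r$. The degrees of the nodes with $|x|<2r$ have expected sum at most $C(V+w)$, so Markov's inequality gives the second part of (\ref{E1}).

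\emph{Links between Poisson nodes.} Let $yz$ be a link of length $D^{1/d}$ with $f(y)\ne f(z)$. One endpoint, say $y$, has $|y|<2r$, and the link contributes at most $\min\{1,4(D/V)^{2/d}\}$ to the energy. Moreover,
\begin{equation}
\label{cut}
w_y,\,w_z\le\ell^CD^\g.
\end{equation}
For an endpoint within $3r$ of the probe, this holds because the other endpoint lies outside its inclusion. If $|z|>3r$, then $|y-z|\ge|z|/3$, and it follows from (i). In particular $D\ge\ell^{-C}$.

Let $\bar p(D)$ be the average, over both weights, of the link probability times the indicator of (\ref{cut}). We claim that
\begin{equation}
\label{pbar}
\bar p(D)\lesssim D^{\zeta-2}.
\end{equation}
This is trivial for $D\le1$. For $D>1$ we use two elementary bounds. First, $p\le(\beta\kappa/D)^b$ for any $0\le b\le\alpha$. Second, $\Ex[w'^b;w'\le W]\lesssim1+W^{b-1/\g}$ for $W\le N^C$.

If $\sigma\le1$, take $b=q$. Since $\sigma q\le1/\g$, we get
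\[
D^2\bar p(D)\lesssim D^{2-q}+D^{1-q(1-\g)}.
\]
The second term is at most $D^\zeta$, and so is the first when $q=\alpha$. When $q=1/(\g\sigma)\ge1/\g$, the first term is at most the second.

If $\sigma>1$, then $1+\sigma\le1/\g$ and $\kappa\le(w_yw_z)^{(1+\sigma)/2}$. Taking $b=\min(\alpha,2)$ gives $D^2\bar p(D)\lesssim D^{2-b}\le D^\zeta$. This proves (\ref{pbar}).

On the event (i)--(ii), the energy of these links is therefore bounded by a sum whose expectation is
\[
\lesssim V\int_{\ell^{-C}}^{CN}\min\{1,(D/V)^{2/d}\}\,D^{\zeta-2}\,dD\lesssim V^\zeta.
\]
The last step uses $1-2/d\le\zeta<1$.

\emph{Links of the probe.} Only neighbors with $D=|z|^d>V$ contribute. By (i), they have weight $w'\le\ell D^\g$. Taking $b=q$, and treating $w'\le w$ and $w'>w$ separately,
\[
\Ex[p;\,w'\le\ell D^\g]\lesssim(w/D)^q+w^{1/\g}D^{-1-q(1-\g)}\,{\bf 1}\{D\ge(w/\ell)^{1/\g}\}.
\]
The integral of the first term over $D>V$ is $O(w^qV^{1-q})$. The integral of the second is $\lesssim w^q(w^{1/\g})^{1-q}$, which is at most $w^qV^{1-q}$ because $V\le w^{1/\g}$. Markov's inequality, at the cost of one more factor $\ell$, completes the proof of (\ref{E1}).

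\section{Averaging Inequalities}
\label{averaging}

For a box $Q$, let $\E_Q(f)$ be the energy of the links inside the union of the blocks of its cells. Summed over boxes of one size, these energies count each link at most $3^d$ times. Write $F(c)$ for the value of $f$ at the relay of cell $c$. The paths of Appendix~\ref{graphs} give
\begin{equation}
\label{grid}
\sum(F(c)-F(c'))^2\le Cu\,\E_Q(f),
\end{equation}
where the sum is over cells of $Q$ that share a face. Let $K\ge1$ be the smallest number such that
\begin{equation}
\label{K}
(F(c)-f_Q)^2\le K\,\E_Q(f)
\end{equation}
for all $f$, all boxes $Q$ and all cells $c\subset Q$. It is finite by (\ref{grid}). We first derive our estimates in terms of $K$, and then show that $K\lesssim1$.

\subsection*{From a hub to a box}

Let $h$ be a hub, possibly the probe, in a box $Q$ of volume $V$. Put $v=\min(w_h,V)$. Whp, for all such $h$ and $Q$, every box $P\subset Q$ of volume $U\ge\ell^C(V/v)^q$ contains a node $z_P$ with the following property: it is equal or adjacent to $h$, and equal or adjacent to the relay of its own cell.

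If $h\in P$, take $z_P=h$. Otherwise there are two cases.

If $q=\alpha$, each of the $U/u$ relays in $P$ is linked to $h$ independently, with probability at least $\delta(v/V)^\alpha$. For large $C$ they all fail with probability at most $e^{-\ell^2}$, and a union bound applies.

If $q=1/(\g\sigma)$, define $v'$ by $vv'^\sigma=HV$, where $H=\max\{1,d^{d/2}/\beta,w_0^\sigma\}$. Then $v'\ge w_0$, and $v'^{1/\g}=(HV/v)^q\le U/\ell^2$ for large $C$. By (\ref{heavy}), $P$ contains a hub $z_P$ of weight at least $v'$.

We check that $\kappa(v,v')\ge vv'^\sigma$. This always holds when $\sigma\le1$. When $\sigma>1$, we have $v'^{1+\sigma}\le v'^{1/\g}\le V\le vv'^\sigma$, so $v'\le v$ and equality holds. Since $\kappa$ is increasing, $\beta\kappa(w_h,w_{z_P})\ge d^{d/2}V$, and the link from $h$ to $z_P$ is present.

Now partition $Q$ into $M\approx V(v/V)^q$ boxes $P$ of the smallest admissible volume. Then
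\[
f(h)-f_Q=\frac1M\sum_P\bigl[(f(h)-f(z_P))+(f(z_P)-f_P)\bigr].
\]
The links $hz_P$ are distinct, and $(f(z_P)-f_P)^2\le4K\E_P(f)$. The Cauchy--Schwarz inequality gives
\begin{equation}
\label{star}
(f(h)-f_Q)^2\lesssim K\,v^{-q}V^{q-1}\,\E_Q(f).
\end{equation}
If no sub-box is admissible, then $v^{-q}V^{q-1}\gtrsim1$. In that case (\ref{star}) follows from (\ref{K}), because $h$ is equal or adjacent to the relay of its cell.

\subsection*{From a box to its parent}

Let $Q'$ be one of the $2^d$ children of a box $Q$ of volume $V$. We show that
\begin{equation}
\label{step}
(f_{Q'}-f_Q)^2\lesssim K\,V^{-\zeta}\,\E_Q(f).
\end{equation}
If $\zeta=0$ or $V\lesssim1$, this follows by averaging (\ref{K}). Three cases remain.

\emph{Short steps, $\zeta=1-2/d$.} The cells of $Q$ form a grid of side $(V/u)^{1/d}$. By the discrete Poincar\'e inequality, the variance of $F$ over $Q$ is at most $C(V/u)^{2/d-1}$ times the left side of (\ref{grid}). The left side of (\ref{step}) is at most $2^d$ times this variance.

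\emph{Larger hubs, $\zeta=1-q(1-\g)$.} By (\ref{heavy}), $Q'$ contains a node $h$ of weight $\gtrsim V^\g$, which is a hub unless $V\lesssim1$. Apply (\ref{star}) to $h$ in $Q'$, and again to $h$ in $Q$.

\emph{Long links, $\zeta=2-\alpha$.} Let $Q''$ be another child of $Q$. Let $U$ be the smallest box volume that is at least $\ell^CV^{\alpha-1}$. Unless $V\lesssim1$, we can partition each of $Q'$ and $Q''$ into $M=V/(2^dU)\approx V^\zeta$ boxes of volume $U$.

Join a box $P'\subset Q'$ to a box $P''\subset Q''$ if there is a link between relays in them. Different pairs are joined independently. Each pair fails to be joined with probability at most $e^{-\mu}$, where $\mu=\delta(U/u)^2V^{-\alpha}$. For large $C$ we have $\mu M\ge4\ell^2$.

By Hall's theorem, the absence of a perfect matching requires, for some $j$, a set of $j$ boxes on one side with no connection to a set of $M-j+1$ boxes on the other. The probability of this is at most
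\[
\sum_{j=1}^M\bigl(M^2e^{-\mu M/2}\bigr)^{\min(j,\,M-j+1)}\le e^{-\ell^2}.
\]
Whp a matching therefore exists for all $Q'$ and $Q''$.

Now $f_{Q'}-f_{Q''}$ is the average of $f_{P'}-f_{P''}$ over the matched pairs. Each of these differences is the sum of one increment along a link and two terms controlled by (\ref{K}). By Cauchy--Schwarz, $(f_{Q'}-f_{Q''})^2\le CK\E_Q(f)/M$. Averaging over the children $Q''$ gives (\ref{step}).

\subsection*{The bound on $K$}

For $d\ge2$, the resistance between any two sites of a cubic grid with at most $N$ sites is $O(\ell)$~\cite{AF}. Hence (\ref{grid}) gives $K\lesssim1$.

For $d=1$, either (a) or (b) holds, and each implies $\zeta>0$. Given $c\subset Q$, let $Q_0$ be the largest box with $c\subset Q_0\subset Q$ and volume at most $V_0$, a power of $\ell$ to be chosen. By (\ref{grid}), $(F(c)-f_{Q_0})^2\le CV_0\,\E_Q(f)$. Pass from $Q_0$ to $Q$ by (\ref{step}), and sum the geometric series. This gives
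\[
|F(c)-f_Q|\le\bigl[(CV_0)^{1/2}+\ell^CV_0^{-\zeta/2}K^{1/2}\bigr]\,\E_Q(f)^{1/2}.
\]
Choose $V_0$ so that $\ell^CV_0^{-\zeta/2}\le1/2$. The minimality of $K$ then gives $K\le4CV_0\lesssim1$.

The first inequality in (\ref{E2}) is now (\ref{star}). The second follows by applying (\ref{step}) along the $O(\ell)$ boxes between $Q$ and $\T$.

\subsection*{All nodes}

Assign each hub $h$ to the largest box $Q\ni h$ of volume $V\le w_h$. Then $k_h\lesssim V$, and (\ref{star}) gives $k_h(f(h)-f_Q)^2\lesssim\E_Q(f)$. By (\ref{heavy}), each box receives $\lesssim1$ hubs. Summing over boxes of all sizes,
\[
\sum_hk_h(f(h)-f_\T)^2\lesssim\sum_Q\bigl[\E_Q(f)+V(f_Q-f_\T)^2\bigr].
\]
Increments of $f_Q$ at different levels are orthogonal. For the boxes of one size, $\sum_QV(f_Q-f_\T)^2$ is therefore the sum, over all boxes of that size or larger, of the volume times the squared difference from the parent. By (\ref{step}),
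\begin{equation}
\label{hubsum}
\sum_hk_h(f(h)-f_\T)^2\lesssim N^{1-\zeta}\E(f).
\end{equation}

It remains to treat the graph induced on the nodes that are not hubs. Whp its maximum degree is at most some $k_*\lesssim1$. Put $n_0=2\ell^2w_0^{1/\g}$. Split each of its components with at least $n_0$ nodes into connected \emph{pieces} of between $n_0$ and $(k_*+1)n_0$ nodes. To do so, root a spanning tree, repeatedly cut off a minimal subtree with at least $n_0$ nodes, and merge the remainder into an adjacent piece. Each smaller component counts as a single piece.

The hubs form a Poisson process of density $w_0^{-1/\g}$, independent of the pieces. A piece with at least $n_0$ nodes meets at least $n_0/2u$ cells. These cells contain no hub with probability at most $e^{-\ell^2}$. Whp every such piece is therefore adjacent to a hub. Consequently, every component of the net without hubs has fewer than $n_0$ nodes, and every node of the giant is within $\lesssim1$ steps of a hub.

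For each piece $\Pi$ in the giant, choose one link to a hub $h$. Let $\E_\Pi$ be the energy of this link together with the links inside $\Pi$. The size of $\Pi$ and the degrees of its nodes are $\lesssim1$, so
\[
\sum_{i\in\Pi}k_i(f(i)-f_\T)^2\lesssim\E_\Pi+(f(h)-f_\T)^2.
\]
Different pieces use different links, and a hub $h$ is chosen at most $k_h$ times. Summing over the pieces and using (\ref{hubsum}) proves (\ref{E3}).

\end{document}
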